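# Quadratic Type of 2-Modular Representations of Groups of Lie Type in Odd Characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_0$ be a finite simple group of Lie type in odd characteristic, twisted or not. We study the self-dual simple modules of $G_0$ in characteristic $2$ which preserve no quadratic form. If $G_0$ is exceptional there are at most two, and we determine them for all $q$. If $G_0$ is classical there are at most three outside the principal series, and we determine these as well. With one explicit exception, a principal series module of a classical group has the same type as the module of the symmetric group labelling it.

## 1. Introduction

**1.1.** Let $H$ be a finite group and $k$ an algebraically closed field of characteristic $2$. By Fong's lemma [Fon74], a non-trivial self-dual simple $kH$-module carries an invariant symplectic form, unique up to scalars. If this form is not the polarisation of an invariant quadratic form, we call the module *non-quadratic*; one also says that its Frobenius–Schur indicator is $-1$. We write $\mathrm{NQ}(H)$ for the set of isomorphism classes of such modules. No character formula for this indicator is known, and its determination is a long-standing problem, see [SW91, GW95, Mur15]. It matters for the subgroup structure of classical groups, since a quadratic module places $H$, and its normaliser, in an orthogonal subgroup of the symplectic group.

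**1.2.** A non-quadratic module has non-zero first cohomology [SW91]. Gow–Quill [GQ04] determined the type of the modules $D^\lambda$ of symmetric groups when $\lambda$ has two parts. Groups of Lie type in characteristic $2$ are studied in [GW95, GN16, Kor17]. For groups of Lie type in odd characteristic, the results known to us concern individual groups and modules of small dimension [JLPW95, HM01]. For most of these groups even the dimensions of the simple modules are unknown. Nevertheless, the problem has a complete answer in exceptional types.

**Theorem 1.3.** *Let $G_0$ be a finite simple exceptional group of Lie type over $\mathbb F_q$, with $q$ odd. Then $|\mathrm{NQ}(G_0)|$ is as follows.*

| $G_0$ | $G_2,\ {}^3D_4,\ F_4,\ E_7$ | $E_6,\ E_8$ | ${}^2E_6$ | ${}^2G_2$ |
|---|---|---|---|---|
| $q\equiv1\pmod 4$ | 2 | 1 | 2 | – |
| $q\equiv3\pmod 4$ | 0 | 0 | 1 | 1 |

**1.4.** The modules themselves are identified by a statement valid in all types. Let $\mathbf G$ be a simple algebraic group of adjoint type in odd characteristic, and let $F$ be a Steinberg endomorphism. Set $G=\mathbf G^F$; we exclude ${}^2G_2(3)$. Let $(W,\Sigma)$ be the Coxeter system of the $BN$-pair of $G$. For $s\in\Sigma$ let $L_s=\mathbf L_s^F$ be the corresponding Levi subgroup, and $q_s$ the order of its root subgroup. The quotient $\bar L_s=L_s/Z(\mathbf L_s)^F$ is $\mathrm{PGL}_2(q_s)$, $\mathrm{PGU}_3(q)$ or ${}^2G_2(q)$. The simple $kG$-modules with a non-zero $B$-fixed vector form the *principal series*. They are labelled $M(D)$, where $D$ runs over the simple $kW$-modules.

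**Theorem 1.5.** *The set $\mathrm{NQ}(G)$ consists of the following modules.*

*(a) Exactly one module from each Harish-Chandra series $(L_s,X)$ with $s\in\Sigma$ and $X\in\mathrm{NQ}(\bar L_s)$. These $X$ are cuspidal and are listed in Corollary 5.2.*

*(b) The modules $M(D)$ with $D\in\mathrm{NQ}(W)$, omitting those $D$ on which some $s\in\Sigma$ with $q_s\equiv3\pmod4$ acts as a transvection.*

**1.6.** For classical groups $\mathrm{NQ}(W)$ is the same as $\mathrm{NQ}(\mathfrak S_m)$ for a symmetric group $\mathfrak S_m$, and Theorem 9.2 gives the resulting count for the simple groups. We do not determine $\mathrm{NQ}(\mathfrak S_m)$, which is unknown in general for partitions with at least three parts, see [Gow16]. Our result shows that this question, which does not involve $q$, is exactly what remains for classical groups.

**1.7.** The proof exploits the fact that unipotent subgroups have odd order, as Guralnick–Tiep [GT11] do in their work on first cohomology. Away from the fixed points of such a subgroup there is a unique invariant quadratic form, and so this form is preserved by the normaliser. Outside the principal series this reduces us to rank one. There the invariant symplectic forms behave like the two-graphs of [Tay77]. To return to $G$ we use the Brauer quotient [Bro85] with respect to a central $2$-subgroup of $L_s$, which turns Harish-Chandra theory into Clifford theory.

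**1.8.** Sections 2 and 3 collect what we need on forms and Harish-Chandra series. Part (a) of Theorem 1.5 is proved in Sections 4–6, and part (b) in Sections 7 and 8. Section 9 treats the simple groups.

## 2. Invariant Forms

**2.1.** All modules are finite dimensional. A *symplectic module* is a $kH$-module $M$ with a non-degenerate invariant alternating form $b$. A *refinement* of $b$ is a quadratic form $Q$ with $Q(v+w)=Q(v)+Q(w)+b(v,w)$. We call $M$ *quadratic* if $b$ has an invariant refinement.

Two refinements differ by the square of a linear form. Hence there is at most one invariant refinement when $M^H=0$. An orthogonal sum is quadratic if and only if each summand is.

**Lemma 2.2.** *Let $V\trianglelefteq H$ have odd order and let $M$ be symplectic. Then $M=M^V\perp[M,V]$. On $[M,V]$ there is a unique $V$-invariant refinement, and it is $H$-invariant. In particular, $M$ is quadratic if and only if $M^V$ is.*

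*Proof.* The averaging idempotent of $V$ is self-adjoint, which gives the decomposition. The sum of the $V$-translates of a refinement is a $V$-invariant refinement, because $|V|$ is odd. It is unique on $[M,V]$ by 2.1, hence $H$-invariant there. ∎

**Lemma 2.3.** *Let $Y$ be a semisimple symplectic module with no trivial constituent. For $X\in\mathrm{NQ}(H)$ write the $X$-isotypic component as $X\otimes D_X$, with form $b_X\otimes b_{D_X}$. Then $Y$ is quadratic if and only if every $b_{D_X}$ is alternating.*

*Proof.* A direct sum $Y_1\oplus Y_2$ of totally isotropic submodules has the invariant refinement $y_1+y_2\mapsto b(y_1,y_2)$. This deals with the isotypic components which are not self-dual. It also deals with a self-dual component $X\otimes D$ when $b_D$ is alternating. If the symmetric form $b_D$ is not alternating, then $D$ has an orthonormal basis. In that case $X\otimes D$ is an orthogonal sum of copies of $X$, so is quadratic precisely when $X$ is. ∎

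The next lemma is due to Gow–Murray [GM21]. We include its short proof.

**Lemma 2.4.** *Let $K\trianglelefteq H$ and $X\in\mathrm{NQ}(K)$. There is exactly one self-dual simple $kH$-module over $X$ whose restriction to $K$ is not quadratic, and $X$ occurs in it once. This gives a bijection from the $H$-orbits on $\mathrm{NQ}(K)$ to the modules in $\mathrm{NQ}(H)$ on which $K$ acts non-trivially.*

*Proof.* Let $I$ be the stabiliser of $X$ in $H$. Each element of $I$ determines an intertwining operator of $X$ up to a scalar. As squaring is bijective on $k^\times$, exactly one such operator preserves $b_X$. These operators define an extension $\hat X$ of $X$ to $I$.

The simple modules over $X$ are the $\mathrm{Ind}_I^H(\hat X\otimes D)$ with $D$ a simple $k[I/K]$-module. Such a module is self-dual if and only if $D$ is. By Fong's lemma $b_D$ is then alternating unless $D$ is trivial, so Lemma 2.3 gives the first statement.

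Now let $M\in\mathrm{NQ}(H)$, with $K$ acting non-trivially. Then $M^K=0$, so a $K$-invariant refinement would be unique and therefore $H$-invariant. Thus $M|_K$ is not quadratic, and by Lemma 2.3 it has a constituent in $\mathrm{NQ}(K)$. ∎

## 3. Harish-Chandra Series

> From now on $G$, $W$ and $\Sigma$ are as in 1.4.

**3.1.** Write $B=UT$, where $U$ is unipotent and $T$ is the maximally split torus, and let $n_w$ represent $w\in W$. For $s\in\Sigma$ we have the parabolic subgroup $P_s=B\cup Bn_sB=L_sV_s$, with unipotent radical $V_s$. Set $U_s=U\cap L_s$ and $B_s=B\cap L_s$. Let $W_s\leqslant W$ be the stabiliser of the simple root belonging to $s$, and put $\hat L_s=\langle L_s,n_w\mid w\in W_s\rangle$. Then $\hat L_s/L_s\cong W_s$ and $\hat L_s\cap P_s=L_s$.

**3.2.** Let $L$ be a standard Levi subgroup, with parabolic subgroup $P=LV$. Harish-Chandra induction $X\mapsto R(X)=\mathrm{Ind}_P^G X$ is left and right adjoint to the exact functor $M\mapsto M^V$. Assume $X$ is simple and cuspidal. We use the following facts, see [His93], [GHM96] and [GJ11, §4.2].

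- **(HC1)** The simple quotients of $R(X)$ coincide with its simple submodules. They form the series $(L,X)$. The series partition the simple $kG$-modules, and two pairs give the same series if and only if they are conjugate under some $n_w$.
- **(HC2)** The functor $\mathrm{Hom}_G(R(X),-)$ maps the series $(L,X)$ bijectively onto the simple modules of $\mathrm{End}_G(R(X))$.
- **(HC3)** If $L=L_s$, the Mackey formula reads $R(X)^{V_s}\cong\bigoplus_{w\in W_s}{}^{w}X$.

**3.3.** For $(L,X)=(T,k)$ the endomorphism algebra is the Iwahori–Hecke algebra with parameters $q_s$. These are odd, so the algebra is $kW$. If $M$ is in the principal series, then $M=M(D)$ with $D=M^B$, and $s\in\Sigma$ acts on $D$ by
$$s\cdot v=\sum_{u\in U_s}un_sv.$$
The torus $T$ acts trivially on $k[G/B]^U$, so we also have $D=M^U$.

## 4. Modules Without $B$-Fixed Vectors

**4.1.** Let $\Omega_s=L_s/B_s$. This is a doubly transitive $L_s$-set of size $q_s+1$. Let $I_s\subseteq k[\Omega_s]$ be the submodule of vectors with coefficient sum zero.

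**Proposition 4.2.** *Assume $M\in\mathrm{NQ}(G)$ and $M^B=0$. Then there is an $s\in\Sigma$ such that:*

*(a) the $L_s$-module $M^{V_s}$ is not quadratic, and $\mathrm{Hom}_{L_s}(I_s,M^{V_s})\neq0$;*

*(b) $M$ lies in a series $(L_s,X)$ with $X\in\mathrm{NQ}(\bar L_s)$ cuspidal.*

*Proof.* The subgroup $B'=U\,O_{2'}(T)$ has odd order and is normal in $B$, of $2$-power index. So $M^B=0$ forces $M^{B'}=0$. By Lemma 2.2, $M$ has a unique $B$-invariant refinement $Q$.

If $M^{V_s}$ is quadratic, then Lemma 2.2 gives a $P_s$-invariant refinement on $M$, which must be $Q$. The groups $P_s$ generate $G$. Hence $Y=M^{V_s}$ is not quadratic for some $s$.

For $g\in L_s$ write $(gQ+Q)|_Y=f_g^2$ with $f_g\in Y^*$. Then $f_g$ depends only on $gB_s$, and $hf_g=f_{hg}+f_h$. Therefore $\sum a_g\,gB_s\mapsto\sum a_gf_g$ is a non-zero homomorphism $I_s\to Y^*\cong Y$. This proves (a).

Let $X$ be a simple submodule of the image. It is a subquotient of $k[\Omega_s]$, so $Z(\mathbf L_s)^F$ acts trivially on $X$ and $T$ acts trivially on $X^{U_s}$. Thus $X^{U_s}\subseteq M^B=0$, which says that $X$ is cuspidal. By adjunction $M$ is a quotient of $R(X)$. By (HC3), $Y$ is then a direct sum of conjugates of $X$. Lemma 2.3 shows that one of these is non-quadratic, and hence so is $X$. ∎

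## 5. Groups of Rank One

**Proposition 5.1.** *Assume $\Sigma=\{s\}$, and write $\Omega=\Omega_s$, $I=I_s$ and $\mathbf 1=\sum_{x\in\Omega}x$. A non-trivial self-dual simple module $X$ is non-quadratic if and only if it is a quotient of $I$, with one exception: if $X\cong I/k\mathbf 1$ and $4$ divides $|\Omega|$, then $X$ is quadratic.*

*Proof.* The algebra $kW$ is local, so the principal series contains only the trivial module. By Proposition 4.2, a non-quadratic $X$ is therefore a quotient of $I$.

Conversely, let $X$ be a quotient of $I$, and suppose it has an invariant refinement $Q$. Pull back $b$ and $Q$ to $I$. By double transitivity $Q(x+y)=\kappa$ is independent of the distinct points $x,y\in\Omega$. For distinct $x,y,z$ we get
$$b(x+y,x+z)=Q(x+y)+Q(x+z)+Q(y+z)=\kappa .$$
For fixed $x$ the vectors $x+y$ form a basis of $I$. Hence $Q=\kappa Q_0$, where $Q_0$ is the quadratic form with $Q_0(\sum_{y\in A}y)=|A|/2$ for all subsets $A\subseteq\Omega$ of even size.

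The kernel of $I\to X$ is the radical of $b$, which is $k\mathbf 1$. As $Q$ vanishes on this kernel, $|\Omega|/2$ is even. In this exceptional case $Q_0$ does descend to $X$. ∎

**Corollary 5.2.** *Let $q$ be odd. The non-quadratic modules of the adjoint groups of rank one are cuspidal, and there is exactly one of each of the following dimensions.*

| Group | $q\equiv1\pmod4$ | $q\equiv3\pmod4$ |
|---|---|---|
| $\mathrm{PGL}_2(q)$ | $q-1$ | none |
| $\mathrm{PGU}_3(q)$ | $q^2-q$ and $(q-1)(q^2+1)$ | $q^2-q$ |
| ${}^2G_2(q)$, $q>3$ | – | $q^2-q$ |

*Proof.* Cuspidality follows from Proposition 4.2. Since $I^*\cong k[\Omega]/k\mathbf 1$, the non-trivial simple quotients of $I$ are the duals of the non-trivial simple submodules of $I/k\mathbf 1$.

For $\mathrm{PGL}_2(q)$, the module $I/k\mathbf 1$ contains each non-trivial character of $U$ once, and $T$ permutes these transitively. So $I/k\mathbf 1$ is simple.

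For $\mathrm{PGU}_3(q)$ we use [His04, Theorem 4.1]. If $q\equiv1\pmod 4$, then $I/k\mathbf 1=\varphi\oplus\vartheta$ with $\varphi$ and $\vartheta$ simple. Otherwise $I/k\mathbf 1$ is uniserial with factors $\varphi,\vartheta,\varphi$. In both cases $\dim\varphi=q^2-q$.

For ${}^2G_2(q)$ we use [LM80, Proposition 3.8(b)]. The socle layers of $I/k\mathbf 1$ are $\varphi_2$, $\varphi_3\oplus\varphi_4\oplus\varphi_5$, $\varphi_2$, and $\dim\varphi_2=q^2-q$. Both results are also recalled in [Gec17, §3].

Duality preserves the composition factors of $k[\Omega]$, with their dimensions and multiplicities. Hence $\varphi$, $\vartheta$ and $\varphi_2$ are self-dual. Now apply Proposition 5.1. ∎

In particular, each of these modules is invariant under all automorphisms of the group.

## 6. Brauer Quotients

> In this section $s\in\Sigma$ and $X\in\mathrm{NQ}(\bar L_s)$ are fixed. We write $L$, $\hat L$, $P$, $V$ for $L_s$, $\hat L_s$, $P_s$, $V_s$, and $Z$ for the Sylow $2$-subgroup of $Z(\mathbf L_s)^F$.

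**Lemma 6.1.** *We have $C_V(Z)=1$.*

*Proof.* We may assume $|\Sigma|\geqslant2$, so that $F$ is a Frobenius endomorphism over $\mathbb F_q$. It suffices to show that each root $\gamma$ of $\mathbf G$ outside $\mathbf L_s$ is non-trivial on $Z$.

The restrictions to the maximal split torus of $\gamma$ and of the roots of $\mathbf L_s$ span a plane. Conjugating by an element of $W$ replaces $s$ by a conjugate simple reflection, and allows us to assume that $\gamma$ is a root of the standard Levi subgroup attached to a pair $\{s,t\}\subseteq\Sigma$. We may also take $\gamma$ positive.

Let $\beta_0,\dots,\beta_{d-1}$ be the $F$-orbit of simple roots belonging to $t$, and let $c_i$ be the coefficient of $\beta_i$ in $\gamma$. The sum $c=\sum c_i$ is a coefficient of a root in a relative root system of rank two. So $c\in\{1,2,3\}$.

The group $\mathbf G$ is adjoint. Hence, with a suitable numbering, each $z\in\mathbb F_{q^d}^\times$ gives an element $h(z)\in T$ on which $\beta_i$ takes the value $z^{q^i}$ and all other simple roots are trivial. If $z$ is a $2$-element then $h(z)\in Z$. We have $\gamma(h(z))=z^E$, where $E=\sum c_iq^i$.

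If $c$ is odd, take $z=-1$. If $q\equiv1\pmod4$, then $E\equiv c\not\equiv0\pmod 4$, and we take $z$ of order $4$.

It remains to treat $c=2$ and $q\equiv3\pmod4$. By Corollary 5.2, $\bar L_s$ is $\mathrm{PGL}_2(q^2)$ or $\mathrm{PGU}_3(q)$. So $G$ has type ${}^2A_n$, ${}^2D_n$ or ${}^2E_6$, and every component of the Levi subgroup attached to $\{s,t\}$ has type $A$. Thus all $c_i\leqslant1$, which forces $d=2$ and $E=1+q$. The norm $\mathbb F_{q^2}^\times\to\mathbb F_q^\times$ is surjective, so some $2$-element $z$ satisfies $z^{1+q}=-1$. ∎

**6.2.** The Brauer quotient of a $kG$-module $M$ is
$$M(Z)=M^Z\Big/\sum_{Z'<Z}\mathrm{tr}_{Z'}^Z(M^{Z'}).$$
As $\hat L$ normalises $Z$, this is a $k\hat L$-module, and it is functorial in $M$.

By Lemma 6.1 and the Glauberman correspondence [Isa76, Theorem 13.1], $Z$ fixes no non-trivial irreducible character of $V$. Hence $[M,V]$ is, as a $Z$-module, a sum of modules induced from proper subgroups, and its Brauer quotient is zero. Consequently, *if $Z$ acts trivially on $M^V$, then the natural map $M^V\to M(Z)$ is an isomorphism of $L$-modules.*

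The pairing of $M^Z$ with $(M^*)^Z$ vanishes on proper traces. Under the same hypothesis it therefore gives an $\hat L$-isomorphism $M^*(Z)\cong M(Z)^*$. If $M$ is symplectic, then so is $M(Z)$, and $M^V\to M(Z)$ is an isometry. By (HC3), all of this applies to $R(X)$ and its quotients.

**Proposition 6.3.** *The series $(L,X)$ contains exactly one self-dual module $M$ for which $M^V$ is not quadratic. It satisfies $M^V\cong X$, and it depends only on the series.*

*Proof.* Put $R=R(X)=kG\otimes_{kP}X$. The subspace $\bigoplus_{w\in W_s}n_w\otimes X$ is an $\hat L$-submodule isomorphic to $\mathrm{Ind}_L^{\hat L}X$. It is fixed pointwise by $Z$. It is also a direct summand of $R|_Z$, since $Z$ permutes the remaining cosets of $P$. So it embeds in $R(Z)$. Comparing dimensions, using (HC3) and 6.2, gives $R(Z)\cong\mathrm{Ind}_L^{\hat L}X$.

For any quotient $M$ of $R$ we now have
$$\mathrm{Hom}_G(R,M)\cong\mathrm{Hom}_L(X,M^V)\cong\mathrm{Hom}_{\hat L}(R(Z),M(Z)).$$
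The composite is $f\mapsto f(Z)$, as one sees by restricting to $1\otimes X$. Taking $M=R$ identifies the algebras $\mathrm{End}_G(R)$ and $\mathrm{End}_{\hat L}(R(Z))$. The displayed isomorphism is then an isomorphism of modules for this algebra.

Now $X$ is $\hat L$-invariant. The module $\mathrm{Ind}_L^{\hat L}X$ is a projective generator of the category of $\hat L$-modules whose restriction to $L$ is a direct sum of copies of $X$. Together with (HC2), this shows that $M\mapsto M(Z)$ is a bijection from the series $(L,X)$ onto the simple $k\hat L$-modules over $X$. By 6.2 it respects duality and forms. Lemma 2.4, applied to $L\trianglelefteq\hat L$, gives existence, uniqueness and $M^V\cong X$.

Finally, suppose $(L_t,X')$ defines the same series, and let $Z_t$ be the corresponding $2$-group. By (HC1), some $n_w$ conjugates $(L,X)$ to $(L_t,X')$, and $Z$ to $Z_t$. It maps $M(Z)$ isometrically onto $M(Z_t)$. So $M^{V_t}$ is not quadratic either, and both pairs select the same module. ∎

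**6.4.** Denote this module by $M(s,X)$. It is non-quadratic, by Lemma 2.2, and it lies outside the principal series. By Proposition 4.2, every non-quadratic module outside the principal series is of this form. This proves Theorem 1.5(a). Two such modules $M(s,X)$ and $M(t,X')$ are isomorphic if and only if $s$ and $t$ are conjugate in $W$ and $\dim X=\dim X'$.

## 7. The Principal Series

**7.1.** Let $M=M(D)$ be non-trivial. Every element of $W$ is real, so $D$ is self-dual. We have $(M^*)^U\cong D^*$, and hence $M$ is self-dual too. Its form $b$ is non-degenerate on $D=M^U$. For $v,v'\in D$ and $s\in\Sigma$ we have
$$b(v,s\cdot v')=q_s\,b(v,n_sv')=b(v,n_sv').$$
This is symmetric in $v$ and $v'$, because $n_s^2\in T$. Thus $b|_D$ is the $W$-invariant form on $D$.

**Proposition 7.2.** *The module $M(D)$ is quadratic if and only if $b|_D$ has a refinement $Q$ such that*
$$Q(s\cdot v)=Q(v)+\binom{q_s}{2}\,b(v,s\cdot v)\qquad\text{for all }s\in\Sigma,\ v\in D.\tag{$*$}$$

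*Proof.* By Lemma 2.2, each refinement on $D$ extends uniquely to a $U$-invariant refinement $Q$ on $M$. The extension is $B$-invariant, because $T$ acts trivially on $D$.

Let $v\in D$. For distinct $u,u'\in U_s$ we have $n_s^{-1}u^{-1}u'n_s\in Bn_sB$. So $b(un_sv,u'n_sv)=b(v,n_sv)=b(v,s\cdot v)$. Expanding the sum in 3.3 gives
$$Q(s\cdot v)=Q(n_sv)+\binom{q_s}{2}\,b(v,s\cdot v).$$
Hence $(*)$ says exactly that $Q(n_sv)=Q(v)$ for all $s\in\Sigma$ and $v\in D$. This certainly holds if $Q$ is $G$-invariant.

Conversely, assume $(*)$. Then $Q(gv)=Q(v)$ for all $g\in P_s$ and $v\in D$. For $h\in P_s$, the function $hQ+Q$ is the square of a linear form, so it vanishes on the span $Y'$ of $P_sD$.

The quotient $M^{V_s}/Y'$ has no $U_s$-fixed vectors. If it were non-zero, $M^{V_s}$ would have a cuspidal simple quotient, and by (HC1) $M$ would not be in the principal series. So $Y'=M^{V_s}$. By Lemma 2.2, $Q$ is invariant under every $P_s$, and hence under $G$. ∎

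Note that $\binom{q_s}{2}$ is odd precisely when $q_s\equiv3\pmod4$.

## 8. Weyl Groups

**8.1.** The subgroup $O_2(W)$ acts trivially on every simple $kW$-module.

If $W$ has type $A_{m-1}$, $B_m$ or $D_m$, the simple modules are therefore inflated from the modules $D^\lambda$ of $\mathfrak S_m$. Each $s\in\Sigma$ maps to an adjacent transposition or to the identity. Those mapping to transpositions all have the same parameter, which is $q^2$ for unitary groups and $q$ otherwise. For $m\geqslant3$ we call $D^{(m-1,1)}$ the *natural module*.

If $W$ has type $E_6$, $E_7$ or $E_8$, the *natural module* is the quotient of $\Lambda\otimes k$ by its radical, where $\Lambda$ is the root lattice. It has dimension $2l=6,6,8$ respectively. The image $\bar W$ of $W$ in $\mathrm{Sp}_{2l}(2)$ is $\mathrm O_6^-(2)$, $\mathrm{Sp}_6(2)$, $\mathrm O_8^+(2)$ respectively, and the kernel is a $2$-group.

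**Lemma 8.2.** *Let $W$ be as in 8.1, and let $D$ be a simple module which is neither trivial nor natural. Then $b(v,s\cdot v)=0$ for all $s\in\Sigma$ and $v\in D$.*

*Proof.* The function $v\mapsto b(v,s\cdot v)$ is the square of a linear form which is invariant under the centraliser of $s$. It suffices to check vanishing on a spanning set. If the function is non-zero, then $D$ is a composition factor of the permutation module on the conjugates of $s$.

In the classical case we may work in $\mathfrak S_m$, with $s=(x\,y)$. Then $D$ is a composition factor of the permutation module on $2$-subsets, so $D=D^{(m-2,2)}$, see [Jam78]. This module is spanned by the images of the polytabloids. These are the edge sets $e$ of $4$-cycles in the complete graph. Now $b(e,se)$ is the parity of $|e\cap se|$, which is the parity of the number of edges of $e$ fixed by $s$. The other edges of $e$ are those meeting $\{x,y\}$ in exactly one point. Their number is even, since all vertices of $e$ have even degree. So $b(e,se)=0$.

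In type $E$, the reflections form a $W$-set isomorphic to an orbit of vectors in $\mathbb F_2^{2l}$. The module $k[\mathbb F_2^{2l}]$ is filtered by exterior powers of the natural module. The composition factors of these exterior powers, for $\mathrm{Sp}_{2l}(k)$, are the trivial module and the fundamental modules $L(\omega_j)$. The latter have dimensions $6,14,8$ if $l=3$, and $8,26,48,16$ if $l=4$. They remain simple for $\bar W$; see [Ste63, §11] or [JLPW95]. So $D=L(\omega_j)$ with $j\geqslant2$.

This module is spanned by the images of the vectors $v=v_1\wedge\dots\wedge v_j$ with $\langle v_1,\dots,v_j\rangle$ totally isotropic, and its form is induced by the determinant. If $s$ is the transvection along $\alpha$, then
$$b(v,s\cdot v)=\det\big(b(v_i,\alpha)\,b(v_{i'},\alpha)\big)_{i,i'}.$$
This vanishes, as the matrix has rank at most one. ∎

**8.3. Proof of Theorem 1.5(b).** Assume first that $W$ is as in 8.1. If $D$ is neither trivial nor natural, then by Lemma 8.2 no $s\in\Sigma$ acts on $D$ as a transvection, and $(*)$ just says that $Q$ is $W$-invariant. So $M(D)$ and $D$ have the same type.

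Let $D$ be natural. It is the quotient of $\Lambda\otimes k$ by its radical, where $\Lambda$ is the root lattice of type $A_{m-1}$ or $E_n$. A simple reflection acting non-trivially does so by $v\mapsto v+b(v,\alpha)\alpha$, for a simple root $\alpha$ of $\Lambda$. For this reflection $(*)$ is equivalent to
$$Q(\alpha)=1+\binom{q_s}{2}.\tag{$**$}$$
These conditions define a unique refinement on $\Lambda\otimes k$, and we must decide whether it vanishes on the radical.

The radical is zero for $E_6$, for $E_8$, and for $m$ odd. Otherwise it is spanned by a sum of pairwise orthogonal simple roots. There are $m/2$ of them in type $A_{m-1}$, and three in type $E_7$. If $q_s\equiv3\pmod4$, then $Q$ vanishes on the radical, and $M(D)$ is quadratic. If $q_s\equiv1\pmod4$, then $(*)$ is $W$-invariance. In this case $M(D)$ and $D$ are non-quadratic exactly when $m\equiv2\pmod 4$ or $W$ has type $E_7$.

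It remains to consider $W$ of type $G_2$ or $F_4$. Then $W/O_2(W)$ is $\mathfrak S_3$ or $\mathfrak S_3\times\mathfrak S_3$. On a $2$-dimensional simple module, exactly two simple reflections act non-trivially. They are transvections along a basis, so $(**)$ can be solved for any parameters. The only other non-trivial module is the tensor product of the two $2$-dimensional modules in type $F_4$. It has an invariant refinement vanishing on pure tensors. Also $b(v,s\cdot v)=0$ on pure tensors, and hence everywhere. So $(*)$ holds. In these types all $D$ and all $M(D)$ which are non-trivial are thus quadratic. ∎

**8.4.** By the tables of indicators in [JLPW95], the only non-quadratic module for $\Omega_6^-(2)$, $\mathrm{Sp}_6(2)$ or $\Omega_8^+(2)$ is the $6$-dimensional module of $\mathrm{Sp}_6(2)$. This is our only use of computed indicators. Combine it with Lemma 2.4 and 8.3. We find that *for $G$ of exceptional type, the principal series contains a non-quadratic module only if $G$ has type $E_7$ and $q\equiv1\pmod4$. That module is then $M(D)$, with $D$ natural.*

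## 9. The Simple Groups

Let $G_0$ be the subgroup of $G$ generated by its unipotent elements, and assume that $G_0$ is simple. The quotient $G/G_0$ is abelian, so it has no non-trivial self-dual simple module. By Lemma 2.4, the restriction of each $M\in\mathrm{NQ}(G)$ to $G_0$ is multiplicity free, and the sets of constituents partition $\mathrm{NQ}(G_0)$. It remains to see when the restriction splits.

**Lemma 9.1.** *A module $M\in\mathrm{NQ}(G)$ restricts to a simple $kG_0$-module, except in the following cases, where it has two constituents:*

*(a) $M=M(s,X)$, where $G$ has type $C_m$ with $m\geqslant1$, and $s$ belongs to the long simple root;*

*(b) $M=M(s,X)$, where $G$ has type ${}^2D_{m+1}$ with $m\geqslant2$, and $q_s=q^2$.*

*Proof.* We have $G=G_0T$, so $T$ permutes the constituents $M_i$ of $M|_{G_0}$ transitively. If $M=M(D)$, then $T$ acts trivially on $M^U=\bigoplus M_i^U$, so there is only one constituent.

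Let $M=M(s,X)$. Then $X\cong\bigoplus M_i^{V_s}$, so the number of constituents is at most the length of $X$ as a module for $L_s\cap G_0$. The Ree groups satisfy $G=G_0$. Suppose $\bar L_s=\mathrm{PGU}_3(q)$. The image of $L_s\cap G_0$ in $\bar L_s$ has index $1$, or else index $3$ with $q\equiv2\pmod3$. In the second case $\dim X$ is prime to $3$. So in both cases $X$ stays simple.

Now suppose $\bar L_s=\mathrm{PGL}_2(q_s)$, and let $\alpha$ be a simple root belonging to $s$. The group $L_s\cap G_0$ maps onto $\bar L_s$ as soon as $\alpha(T\cap G_0)$ contains a non-square of $\mathbb F_{q_s}$. Evaluating $\alpha$ on the coroots of the adjacent nodes produces such a non-square, except in cases (a) and (b).

In these two cases, $\hat L_s\cap G_0$ induces only inner and field automorphisms on $\mathrm{PSL}_2(q_s)$. In (a) it acts through $\mathrm{Sp}_2(q)$. In (b) it acts through $\mathrm O_4^-(q)$, which induces on $\Omega_4^-(q)\cong\mathrm{PSL}_2(q^2)$ the inner automorphisms extended by the involutory field automorphism.

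The restriction of $X$ to $\mathrm{PSL}_2(q_s)$ is a sum $X_1\oplus X_2$ of simple modules of dimension $(q_s-1)/2$, see [Bur76]. These are distinguished by the square class of the characters of $U_s$ which they contain. Inner and field automorphisms preserve this class. So $X_1$ and $X_2$ are not conjugate under $\hat L_s\cap G_0$. By (HC1), applied to $G_0$, they define different series. Hence $M|_{G_0}$ is not simple. ∎

**Proof of Theorem 1.3.** By Lemma 9.1 we have $|\mathrm{NQ}(G_0)|=|\mathrm{NQ}(G)|$. For the conjugacy classes of simple reflections, the groups $\bar L_s$ are as follows:

- one group $\mathrm{PGL}_2(q)$ for $E_6$, $E_7$ and $E_8$;
- two groups $\mathrm{PGL}_2(q)$ for $G_2$ and $F_4$;
- $\mathrm{PGL}_2(q)$ and $\mathrm{PGL}_2(q^3)$ for ${}^3D_4$;
- $\mathrm{PGL}_2(q)$ and $\mathrm{PGL}_2(q^2)$ for ${}^2E_6$;
- the group itself for ${}^2G_2$.

The table now follows from Corollary 5.2, 6.4 and 8.4. ∎

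**Theorem 9.2.** *Let $G_0$ be a simple classical group over $\mathbb F_q$, with $q$ odd. Put $\varepsilon=1$ if $q\equiv1\pmod4$, and $\varepsilon=0$ otherwise. Then*
$$|\mathrm{NQ}(G_0)|=r+|\mathrm{NQ}(\mathfrak S_m)|-\delta .$$
*Here $m$ and $r$ are given below. We have $\delta=1$ if $G_0$ is not unitary, $\varepsilon=0$, and $m\equiv2\pmod4$ with $m\geqslant6$. Otherwise $\delta=0$.*

| $G_0$ | Range | $r$ |
|---|---|---|
| $\mathrm{PSL}_m(q)$ | $m=2$ | $2\varepsilon$ |
| $\mathrm{PSL}_m(q)$ | $m\geqslant3$ | $\varepsilon$ |
| $\mathrm{PSp}_{2m}(q)$ | $m\geqslant2$ | $3\varepsilon$ |
| $\Omega_{2m+1}(q)$ | $m\geqslant3$ | $2\varepsilon$ |
| $\mathrm{P}\Omega^+_{2m}(q)$ | $m\geqslant4$ | $\varepsilon$ |
| $\mathrm{P}\Omega^-_{2m+2}(q)$ | $m\geqslant2$ | $2+\varepsilon$ |
| $\mathrm{PSU}_{2m+1}(q)$ | $m=1$ | $1+\varepsilon$ |
| $\mathrm{PSU}_{2m+1}(q)$ | $m\geqslant2$ | $2+\varepsilon$ |
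| $\mathrm{PSU}_{2m}(q)$ | $m\geqslant3$ | $1+\varepsilon$ |

*Proof.* The number $r$ counts the constituents of the restrictions of the modules $M(s,X)$. It is read off from Corollary 5.2, 6.4 and Lemma 9.1. The remaining terms count the principal series modules, by 8.3. ∎

**Remark 9.3.** The centre of a quasisimple group acts trivially on any self-dual simple module in characteristic $2$. So Theorems 1.3 and 9.2 hold unchanged for all quasisimple covers of $G_0$.
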